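\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\cS{{\mathcal S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\title{Avoider-Enforcer star games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ Avoider-Enforcer $k$-star game on the edges of $K_n$,
Avoider has to keep all his degrees below $k$. For constant $k\ge3$,
Grzesik, Mikala\v{c}ki, Nagy, Naor, Patk\'os and Skerman found the
three threshold biases of this game up to explicit constant factors.
We give a short, self-contained proof of their theorem and slightly
improve two of the constants. All three lower bounds follow from one
weight function, defined on a partition of the board which is fixed
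before the game starts.
\end{abstract}

\section{Introduction}

Let $X$ be a finite set, let $\cF\subseteq 2^X$, and let $b$ be a
positive integer, called the \emph{bias}. The $(1:b)$ Avoider-Enforcer
game $\cF$ is played in rounds. Under the \emph{strict} rules, in each
round Avoider claims one unclaimed element of $X$ and then Enforcer
claims $b$ of them. Under the \emph{monotone} rules, due to Hefetz,
Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}, they claim at least
one and at least $b$ elements, respectively. If too few elements remain
for Enforcer's move, he takes them all. When $X$ is exhausted, Enforcer
wins if Avoider owns a member of $\cF$, and Avoider wins otherwise.

In the monotone game a smaller bias never hurts Enforcer, so there is a
threshold $f^{mon}_\cF$ such that he wins exactly when
$b\le f^{mon}_\cF$. In the strict game the winner may change many times
as $b$ grows. Following Hefetz, Krivelevich and Szab\'o~\cite{HKS}, we
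write $f^+_\cF$ for the largest bias with which Enforcer wins the strict
game, and $f^-_\cF$ for the largest integer such that he wins it with
every bias up to $f^-_\cF$.

For a fixed graph $H$, the \emph{$H$-game} $\cK_H$ has $X=E(K_n)$, and
Avoider loses if his graph contains a copy of $H$. We consider the
\emph{$k$-star game}, in which $H=\cS_k=K_{1,k}$. The case $k=2$ was
treated in~\cite{HKSS}, and the case $k\ge3$ by Grzesik, Mikala\v{c}ki,
Nagy, Naor, Patk\'os and Skerman~\cite{GMNNPS}. Our aim is a simple
proof of their main theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Fix $k\ge3$. If $n$ is sufficiently large, then
\begin{enumerate}[(i)]
\item $\frac12 n^{\frac{k}{k-1}}\le f^{mon}_{\cK_{\cS_k}}\le 2n^{\frac{k}{k-1}}$;
\item $\frac12 n^{\frac{k}{k-1}}\le f^{+}_{\cK_{\cS_k}}\le 2n^{\frac{k}{k-1}}$;
\item $\frac12 n^{\frac{k+1}{k}}\le f^{-}_{\cK_{\cS_k}}\le 2n^{\frac{k+1}{k}}$.
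\end{enumerate}
\end{theorem}

In~\cite{GMNNPS} the lower bounds in $(i)$ and $(ii)$ have the constants
$\frac25$ and $\frac15$; the other four bounds are as above.

Most of the work in~\cite{GMNNPS} goes into the lower bounds. There
Enforcer gives up the vertices of lowest degree in Avoider's graph
first, and an induction, carried out once for each set of rules, tracks
the average degree of the remaining vertices. The strict rules cause
particular trouble. The edges needed to complete a move to exactly $b$
must be spread carefully over several vertices, the losing edges left to
Avoider must be counted, and a bias linear in $n$ requires restarting
the game on a smaller board. Later, Bednarska-Bzd\c{e}ga, Ben-Eliezer,
Gishboliner and Tran~\cite{BBGT} obtained the orders of magnitude of
$f^-$ and $f^+$ for all trees, by an inductive analysis of games on
blow-ups. They do not treat the monotone rules or the constants above,
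and they too need a separate reduction for linear bias.

We keep the idea of giving up first what Avoider has touched least, but
apply it to disjoint sets of edges, or \emph{boxes}, chosen in advance.
Enforcer empties the same number $q$ of boxes in every move. A
star-shaped box holding $d$ of Avoider's edges gets weight $(q+1)^d$, so
that each move of Avoider restores all the weight Enforcer has just
removed. This observation replaces both inductions and the count of
losing edges. In the strict game we take boxes of size
$\lfloor b/q\rfloor$. Then Enforcer can complete his moves
\emph{arbitrarily}, and linear bias needs no special treatment.

Both ingredients have a history. Box games were introduced by Chv\'atal
and Erd\H{o}s~\cite{CE}. Their Avoider-Enforcer version, where Avoider
must not claim a whole box, was studied by Ferber, Krivelevich and
Naor~\cite{FKN}. In their monotone game Enforcer also empties the boxes
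with the most unclaimed elements first, and with bias $q$ he wins on
$(q+1)^k$ boxes of size $k$; Lemma~\ref{lem:weight} below is a close
relative of that result. Exponential weights go back to Erd\H{o}s and
Selfridge~\cite{ES} and, for biased games, to Beck (see~\cite{Be}). For
the upper bounds we claim no new idea: we give a condensed form of the
argument in~\cite{GMNNPS}. No outside result is used in the proofs.

Section~\ref{sec:prel} contains notation and two elementary facts. The
upper bounds are proved in Section~\ref{sec:avoider} and the lower
bounds in Section~\ref{sec:enforcer}. We close with a few remarks in
Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prel}

From now on $k\ge3$ is fixed, $n$ is large and $N=\binom n2$. Implied
constants depend only on $k$, and $f\sim g$ means that $f/g\to1$ as
$n\to\infty$. An edge is \emph{free} if nobody has claimed it yet, and
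the \emph{$A$-degree} of a vertex is its degree in Avoider's current
graph.

Given $b$, define the integers $\ell$ and $r=r(n,b)$ by
\[
N=\ell(b+1)+r,\qquad 1\le r\le b+1 .
\]
Thus the strict game consists of $\ell$ complete rounds and a last round
which starts with $r$ free edges. The first fact supplies biases for
which $r$ is large and for which it is small. It combines the two
arithmetical facts of~\cite{GMNNPS}, and as there we choose the quotient
first.

\begin{fact}\label{fact:remainder}
Let $c>0$ and $1<\alpha<2$ be constants. There is an integer
$b\le cn^\alpha$ such that $b\sim cn^\alpha$, $r(n,b)\sim b$ and
$r(n,b-1)=o(n)$.
\end{fact}

\begin{proof}
Let $L=\lceil N/(cn^\alpha)\rceil$, so that $L\to\infty$ and $L=o(n)$.
Write $N=Lb+t$ with $1\le t\le L$. Then $b\le cn^\alpha$ and
$b\sim cn^\alpha$, and in particular $L=o(b)$. Hence $r(n,b-1)=t=o(n)$.
Since also $N=(L-1)(b+1)+(b+1+t-L)$, we have $r(n,b)=b+1+t-L\sim b$.
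\end{proof}

The second fact uses the standard cyclic orientation of a clique of odd
order.

\begin{fact}\label{fact:stars}
For every integer $1\le s\le\frac34n$, the graph $K_n$ contains at least
$\frac n2-3$ edge-disjoint stars with $s$ edges each.
\end{fact}

\begin{proof}
Let $h=\lfloor n/4\rfloor-1$ and place $2h+1\ge\frac n2-3$ of the
vertices on a circle. Join each of them to the next $h$ vertices
clockwise and to all the vertices off the circle. These stars are
edge-disjoint and have $n-h-1\ge\frac34n$ edges each. Keep $s$ edges
of each star.
\end{proof}

\section{Avoider's strategy}\label{sec:avoider}

Under both sets of rules Avoider plays greedily, as in~\cite{GMNNPS}: he
claims a single edge per move, and raises his maximum degree only when
he has no alternative.

\begin{lemma}\label{lem:avoider}
If the greedy strategy loses, then $b<N(2n/b)^{k-2}$. If it loses the
strict game, then also $r\le N(2n/b)^{k-1}$.
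\end{lemma}

\begin{proof}
For $1\le j\le k$, let $t_j$ be the round in which the maximum
$A$-degree becomes $j$, and let $e_j$ be the number of free edges at the
start of that round. Then $1=t_1<\dots<t_k$ and $e_1=N$.

Let $j<k$. Each of the rounds $t_j,\dots,t_{j+1}-1$ uses more than $b$
edges and creates at most two vertices of $A$-degree $j$. So at the
start of round $t_{j+1}$ there are at most $2e_j/b$ such vertices. Every
free edge is incident to one of them, since Avoider is now forced to
raise his maximum degree. Therefore $e_{j+1}\le(2n/b)e_j$, and so
$e_j\le N(2n/b)^{j-1}$ for all $j\le k$. Finally, $e_{k-1}>b$ because
round $t_{k-1}$ is not the last one, and in the strict game $e_k\ge r$.
\end{proof}

If $b\ge2n^{\frac k{k-1}}$, then
$N(2n/b)^{k-2}\le\frac12n^{\frac k{k-1}}<b$, so Avoider wins under both
sets of rules. This gives the upper bounds in $(i)$ and $(ii)$.

For $(iii)$, Fact~\ref{fact:remainder} provides a bias
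$b\le2n^{\frac{k+1}k}$ with $r\sim b\sim2n^{\frac{k+1}k}$. For this bias
$N(2n/b)^{k-1}\sim\frac12n^{\frac{k+1}k}$, which is less than $r$. Hence
Avoider wins the strict game, and
$f^-_{\cK_{\cS_k}}<b\le2n^{\frac{k+1}k}$.

\section{Enforcer's strategies}\label{sec:enforcer}

Before the game Enforcer chooses a positive integer $q$ and partitions
$E(K_n)$ into \emph{boxes}. Of these, $m$ are \emph{star boxes}, each
being the edge set of a star. The others are \emph{dummy boxes} and may
have any shape. The \emph{weight} of a star box is $(q+1)^d$, where $d$
is the current number of Avoider's edges in it. A dummy box always has
weight $0$.

At first all boxes are \emph{open}. To \emph{close} a box, Enforcer
claims all its free edges, if there are any. A box counts as open until
he closes it, even if it has run out of free edges. In a \emph{$q$-move}
Enforcer closes the $q$ lightest open boxes, breaking ties arbitrarily,
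and may claim any other free edges as well. The next lemma holds under
both sets of rules.

\begin{lemma}\label{lem:weight}
Suppose that Enforcer has made only $q$-moves, and that after the latest
one there remain $a$ open boxes and at least one free edge. If
\[
a(q+1)^{k-1}<m,
\]
then Avoider loses.
\end{lemma}

\begin{proof}
Let $W$ be the total weight of the open boxes. After Avoider's first
move, $W\ge m$. Now consider a $q$-move and Avoider's reply. Avoider
claims an edge in a box that was left open; let $w$ be the weight of
this box before his reply. Each of the $q$ boxes just closed had weight
at most $w$, so Enforcer lowered $W$ by at most $qw$. Avoider raises $W$
by at least $(q+1)w-w=qw$.

Hence $W\ge m$ still holds after Avoider's reply to the latest $q$-move.
One of the $a$ open boxes then has weight at least $m/a>(q+1)^{k-1}$, so
it is a star in which Avoider owns at least $k$ edges.
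\end{proof}

It remains to choose the boxes so that $q$-moves are legal and $a$ is
small.

\subsection{The monotone game}

Let $b=\lceil\frac12n^{\frac k{k-1}}\rceil$,
$q=\lceil0.7\,n^{\frac1{k-1}}\rceil$ and $s=\lfloor\frac34n\rfloor$. Let
$m$ be the largest multiple of $q$ not exceeding $\frac n2-3$, so that
$m\sim\frac n2$. Enforcer takes $m$ star boxes of size $s$ from
Fact~\ref{fact:stars} and puts all the other edges into one dummy box.
His first $m/q$ moves are $q$-moves with no additional edges.

Suppose that Avoider never creates an $\cS_k$. Then every open star box
has more than $s-k$ free edges. So each of these moves claims at least
$(q-1)(s-k)\sim0.525\,n^{\frac k{k-1}}$ edges, which is more than $b$,
and is legal. After them exactly one box is open. It is a star box,
since the dummy box was closed in the first move, and thus it has a free
edge. As $(q+1)^{k-1}\le(0.49+o(1))n<m$, Lemma~\ref{lem:weight} gives a
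contradiction. This proves the lower bound in $(i)$.

\subsection{The strict game}

Given a bias $b$, let
\[
q=\left\lceil\frac{4b}{3n}\right\rceil
\qquad\text{and}\qquad
s=\left\lfloor\frac bq\right\rfloor .
\]
Then $1\le s\le\frac34n$, $qs\le b$ and $b+1\le qs+q$. Enforcer takes
$m\ge\frac n2-3$ star boxes of size $s$ from Fact~\ref{fact:stars}. He
splits the other edges into dummy boxes of size $s$, the last one
possibly smaller, so there are $\lceil N/s\rceil$ boxes in all.

In each of the first $\ell$ rounds he makes a $q$-move, adding arbitrary
free edges to reach exactly $b$. He can do so because $q$ boxes hold at
most $qs\le b$ edges, and there are enough boxes because
$\ell q\le\ell b/s<N/s$. These rounds leave $r\ge1$ free edges. Since
$N=\ell(b+1)+r\le\ell qs+\ell q+r$, the number of boxes they leave open
is
\begin{equation}\label{eq:open}
a=\left\lceil\frac Ns\right\rceil-\ell q
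<\frac{r+\ell q}{s}+1
<\frac rs+\frac N{s^2}+1 .
\end{equation}
By Lemma~\ref{lem:weight}, Enforcer wins whenever $a(q+1)^{k-1}<m$.

\medskip\noindent\emph{The lower bound in $(ii)$.}
By Fact~\ref{fact:remainder} there is a bias
$b\sim0.525\,n^{\frac k{k-1}}$ with $r=o(n)$. For this bias
$q\sim0.7\,n^{\frac1{k-1}}$ and $s\sim\frac34n$, so~\eqref{eq:open}
gives $a<\frac89+1+o(1)<2$. Hence $a\le1$ and
\[
a(q+1)^{k-1}\le(0.49+o(1))n<m .
\]
Thus $f^+_{\cK_{\cS_k}}\ge b\ge\frac12n^{\frac k{k-1}}$.

\medskip\noindent\emph{The lower bound in $(iii)$.}
Consider any bias $b\le\lceil\frac12n^{\frac{k+1}k}\rceil$; the
estimates below are uniform in $b$. If $b+1\le(n-1)/k$, then Avoider
ends up with at least $N/(b+1)\ge kn/2$ edges and loses. Otherwise
$q/b<\frac4{3n}+\frac1b=O(1/n)$, so $s=\Omega(n)$. We also have
$q\le\frac23n^{1/k}+O(1)$ and $r\le b+1\le qs+q$, so~\eqref{eq:open}
gives $a\le q+O(1)$. Hence
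\[
a(q+1)^{k-1}\le\left(\tfrac23n^{1/k}+O(1)\right)^k
\le\left(\tfrac8{27}+o(1)\right)n<m .
\]
Thus Enforcer wins with every such bias, and Theorem~\ref{thm:main} is
proved.\hfill$\Box$

\section{Concluding remarks and open problems}\label{sec:remarks}

The box size $\frac34n$ was chosen to serve all $k\ge3$ at once. With
$h\sim\frac n{k+1}$, the construction in Fact~\ref{fact:stars} gives
about $\frac{2n}{k+1}$ stars with about $\frac{kn}{k+1}$ edges each. The
computations of Section~\ref{sec:enforcer} then yield all three lower
bounds with $\frac12$ replaced by any constant smaller than
\[
\frac k{k+1}\left(\frac2{k+1}\right)^{\frac1{k-1}},
\]
a quantity which tends to $1$ as $k$ grows. In the other direction, it
is stated without proof in~\cite{GMNNPS} that the constant $2$ can be
lowered to $1+\varepsilon$. Our argument does not settle the problem,
posed there, of finding the exact constants for a given $k$.

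Stars suit the method because any $k$ edges of a star box form a losing
set. It would be interesting to know whether a similar weight argument
also gives the results of~\cite{BBGT} for general trees.

\end{document}
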